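\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\eps{\varepsilon}

\begin{document}

\centerline{\large\textbf{ORDER-ISOMORPHISMS OF SPACES OF OBSERVABLES}}
\centerline{\large\textbf{WITHOUT UNITS OR ATOMS}}

\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textsc{Abstract}}
Let $X$ be a directed, Archimedean, uniformly complete ordered vector
space. We prove that all order-automorphisms of $X$ are affine if and
only if no nonzero positive element of $X$ has an infimum with every
positive element. In general, order-isomorphisms are affine modulo the
span of such elements. No order unit, extreme ray, continuity or
homogeneity is assumed. The result applies to all $C^*$-algebras, unital
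or not, and to noncommutative $L^p$-spaces. We also show that the
partially ordered set of observables of a $C^*$-algebra always determines
the corresponding ordered vector space. It determines the Jordan algebra
in the $\sigma$-unital case, but not in general.

\section{Introduction and statements of the results}

The observables of a quantum system are ordered by comparing their
expected values in all states. Moln\'ar (Ref.~\cite{Molnar}) discovered
that on a complex Hilbert space $H$ with $\dim H>1$ this order already
remembers the linear structure. Namely, every order-automorphism of the
set of bounded self-adjoint operators has the form $a\mapsto kak^*+b$,
where $k$ is bounded, invertible, and linear or conjugate-linear. Here and
below an \emph{order-isomorphism} is a bijection $\phi$ with
$a\leq b\Longleftrightarrow\phi(a)\leq\phi(b)$, and nothing else is
assumed about it.

This theorem has been extended in two directions. The first uses extreme
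rays. Lemmens, van Gaans and van Imhoff (Ref.~\cite{LGI}) treated cones
which are generated, through sums, suprema and infima, by their so-called
engaged extreme rays, and van Imhoff and Roelands (Ref.~\cite{IR}) treated
atomic JBW-algebras. The second uses a unit. Mori (Ref.~\cite{Mori})
settled the case of von Neumann algebras and asked when an
order-isomorphism between the self-adjoint parts of $C^*$-algebras must be
affine. El Khatiri (Ref.~\cite{EK}) described these maps for unital
$C^*$-algebras; see also the announcement Ref.~\cite{MZ}. Earlier, Walsh
(Ref.~\cite{Walsh}) had given a criterion, in terms of the state space,
for all order-isomorphisms of a complete order unit space to be affine,
and had shown that order-isomorphic complete order unit spaces are
linearly order-isomorphic. (We did not have the text of that preprint at
hand, and we claim no priority in the order unit case.) For nonunital
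$C^*$-algebras, Hatori and Oi (Ref.~\cite{HO}) recently proved linearity
under the additional assumption of positive homogeneity.

Our aim is to give a necessary and sufficient condition which needs
neither extreme rays nor a unit. For uniformly complete spaces this solves
the problem, stated in Ref.~\cite{LGI}, of characterizing the ordered
vector spaces on which all order-isomorphisms are affine.

By an \emph{ordered space} we mean a real vector space $X$, partially
ordered by a cone $X_+$, which is directed ($X=X_+-X_+$) and Archimedean
(if $nx\leq y$ for all $n\in\N$, then $x\leq0$). For $u\in X_+$ let $X_u$
consist of all $x\in X$ for which
\[
\|x\|_u=\inf\{\lambda>0:-\lambda u\leq x\leq\lambda u\}
\]
is finite. The space $X$ is \emph{uniformly complete} if each
$(X_u,\|\cdot\|_u)$ is complete. This is so whenever $X$ is a Banach or
quasi-Banach space with closed cone and bounded order intervals. Indeed, a
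$\|\cdot\|_u$-Cauchy sequence then converges in $X$, and the inequalities
$-\eps u\leq x_n-x_m\leq\eps u$ pass to the limit.

We call $v\in X_+$ a \emph{lattice element} if $\inf\{v,z\}$ exists in $X$
for every $z\in X_+$. The linear span of the lattice elements is denoted
by $L(X)$. Our first result says that this subspace carries all the
nonlinearity of an order-isomorphism.

\begin{theorem}\label{T:cone}
Let $X,Y$ be ordered spaces, $X$ uniformly complete, and let
$\phi:X_+\to Y_+$ be an order-isomorphism. Then
\[
\phi^{-1}\Bigl(\frac{\phi(a)+\phi(b)}2\Bigr)-\frac{a+b}2\in L(X)
\qquad(a,b\in X_+).
\]
If $Y$ is uniformly complete too, then $\phi$ maps $L(X)\cap X_+$ onto
$L(Y)\cap Y_+$, and there is a linear bijection $T:X/L(X)\to Y/L(Y)$ such
that
\[
\phi(a)+L(Y)=T(a+L(X))\qquad(a\in X_+).
\]
\end{theorem}

From this we obtain the main result of the paper. An \emph{upper set} in
$X$ is a nonempty set $U$ with $U+X_+\subset U$, for instance $X$ or
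$X_+$.

\begin{theorem}\label{T:main}
For a uniformly complete ordered space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has no nonzero lattice element.
\item[(ii)] Every order-isomorphism $\phi$ from an upper set $U\subset X$
onto an upper set in any ordered space $Y$ is of the form
\[
\phi(a)=Ta+y_0\qquad(a\in U),
\]
where $T:X\to Y$ is a linear order-isomorphism and $y_0\in Y$.
\item[(iii)] Every order-automorphism of $X$ is affine.
\item[(iv)] Every order-automorphism of $X_+$ is additive.
\end{enumerate}
\end{theorem}

By Kadison's anti-lattice theorem (Ref.~\cite{Kadison51}), two
self-adjoint operators on $H$ have an infimum only if they are comparable.
So the affinity in Moln\'ar's theorem is a special case of
Theorem~\ref{T:main}.

We turn to the consequences. For a $C^*$-algebra $A$, let $A_s$ be its
self-adjoint part and $I(A)$ its largest commutative ideal. This ideal
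consists of the elements which vanish in every irreducible representation
of dimension greater than one. Recall that $A$ is $\sigma$-unital if it has
a strictly positive element, as all unital and all separable algebras do.
The first corollary answers Mori's question for arbitrary $C^*$-algebras.

\begin{corollary}\label{C:form}
For every $C^*$-algebra $A$ we have $L(A_s)=I(A)_s$. Hence all
order-automorphisms of $A_s$ are affine if and only if $I(A)=0$. If
$I(A)=0$ and $B$ is a $C^*$-algebra, then every order-isomorphism
$\phi:A_s\to B_s$ or $\phi:A_+\to B_+$ is of the form
\[
\phi(a)=kJ(a)k^*+\phi(0),
\]
where $J:A^{**}\to B^{**}$ is a Jordan $*$-isomorphism and $k\in B^{**}$
is invertible. If $A$ is $\sigma$-unital, one can arrange that $J(A)=B$.
\end{corollary}

The next corollary tells how much of an algebra is determined by the order
alone. Commutative ideals, and hence nonaffine maps, are allowed here.

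\begin{corollary}\label{C:invariant}
Let $A,B$ be $C^*$-algebras. If $A_s$ and $B_s$, or $A_+$ and $B_+$, are
order-isomorphic, then there is a linear order-isomorphism from $A_s$ onto
$B_s$. If, moreover, $A$ is $\sigma$-unital, then $A$ and $B$ are Jordan
$*$-isomorphic. The last assertion fails without $\sigma$-unitality.
\end{corollary}

The following spaces have neither order units nor extreme rays when the
von Neumann algebra has no minimal projections. For $p=1$ the positive
cone is the cone of unnormalized normal states. We refer to
Ref.~\cite{Terp} for Haagerup's $L^p$-spaces.

\begin{corollary}\label{C:Lp}
Let $M$ be a von Neumann algebra and $0<p<\infty$. The self-adjoint part
of $L^p(M)$ satisfies the conditions of Theorem~\ref{T:main} if and only
if $M$ has no nonzero abelian direct summand.
\end{corollary}

Finally, it is enough to know which pairs are comparable. For the
observables on a Hilbert space this is due to \v Semrl
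(Ref.~\cite{Semrl}).

\begin{corollary}\label{C:comp}
Let $X$ be a uniformly complete ordered space with $L(X)=0$. Let $\phi$ be
a bijection of $X$ onto an ordered space which preserves comparability in
both directions. Then $\phi$ or $-\phi$ is an affine order-isomorphism.
\end{corollary}

We end this section with two remarks on sharpness. First, completeness
cannot be omitted from Theorem~\ref{T:main}. The space of real analytic
functions on $[0,1]$ has the order-automorphism $f\mapsto f+f^3$. If two
such functions have an infimum, then it is their pointwise minimum by the
Weierstrass theorem, and hence it is one of them by analyticity. A nonzero
$v\geq0$ is not comparable with $t\mapsto2tv(t)$, so (i) holds. Second,
Corollary~\ref{C:invariant} does not extend to all uniformly complete
spaces. The Mazur map is an order-isomorphism between $\ell^1$ and
$\ell^2$, while a linear one would be an isomorphism of Banach spaces.

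\section{Proofs}

We use two classical representation theorems (see, for example,
Ref.~\cite{KvG}). First, an ordered space $X$ is an ordered subspace of a
Dedekind complete vector lattice $E$, its Dedekind completion, in such a
way that
\[
e=\sup\{x\in X:x\leq e\}=\inf\{x\in X:x\geq e\}\qquad(e\in E).
\]
The symbols $\wedge$, $\vee$, $x^\pm$, $|x|$ always refer to this lattice.
Two elements $x,y\in X$ have an infimum in $X$ exactly when
$x\wedge y\in X$, and then the infimum is $x\wedge y$.

Second, for $0\neq u\in X_+$ the vector lattice $E_u$ can be identified
with the space $C(\Omega)$ of continuous real functions on an extremally
disconnected compact Hausdorff space, with $u$ corresponding to $1$. In
particular, lattice identities and inequalities can be checked on real
numbers. If $X$ is uniformly complete, then $X_u$ is closed in
$C(\Omega)$. Enlarging $u$ if necessary, we see that in this case
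\begin{equation}\label{E:closed}
e\in E,\quad x_n\in X,\quad |e-x_n|\leq u/n\quad(n\in\N)
\qquad\Longrightarrow\qquad e\in X.
\end{equation}

We start with three auxiliary results.

\begin{lemma}\label{L:lattice}
Let $X$ be a uniformly complete ordered space. Its lattice elements form a
convex cone $C$, and the following hold.
\begin{enumerate}
\item[(a)] $L(X)=\{w\in X:|w|\wedge z\in X\text{ for all }z\in X_+\}$. In
particular, $L(X)\cap X_+=C$, and $|w|\in C$ for $w\in L(X)$.
\item[(b)] If $v\in C$ and $x\in X$, then $x^+\wedge v\in X$.
\item[(c)] Let $w\in X$ and $u\in X_+$. If for every $\eps>0$ there is
$v\in C$ with $|w|\leq v+\eps u$, then $w\in L(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C$ is closed under multiplication by positive scalars. It is
closed under addition because
\[
z\wedge(v+v')=z\wedge v+(z-z\wedge v)\wedge v'\qquad(z,v,v'\geq0).
\]
For $v\in C$ the space $X_v$ is a sublattice of $E$. Indeed, if $x\in X_v$
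and $x+nv\geq0$, then $x\wedge0=(x+nv)\wedge nv-nv\in X_v$. Consequently,
\begin{equation}\label{E:her}
x\in X,\quad 0\leq x\leq v\in C\qquad\Longrightarrow\qquad x\in C,
\end{equation}
since $x\wedge z=x\wedge(v\wedge z)\in X_v$ for $z\in X_+$.

(a) If $w\in L(X)$, then $|w|\leq v$ for some $v\in C$. Thus $|w|\in X_v$,
and $|w|\in C$ by \eqref{E:her}. Conversely, let $|w|\wedge z\in X$ for all
$z\in X_+$. Taking $z$ large we get $|w|\in X$, so $|w|\in C$. By
\eqref{E:her}, $w^\pm=(|w|\pm w)/2\in C$, whence $w\in L(X)$.

(b) Write $x=a-b$ with $a,b\in X_+$, and put
$x_n=a\wedge nv-b\wedge nv\in X_v$. Then $x_n^+\wedge v\in X$ and
\[
|x^+\wedge v-x_n^+\wedge v|\leq(a+b)/n.
\]
Indeed, for real numbers the left side vanishes if $a+b\leq nv$, and it
never exceeds $v$. Now apply \eqref{E:closed}.

(c) By (b) and \eqref{E:her},
$|w|\wedge v=w^+\wedge v+w^-\wedge v\in C$. So for $z\in X_+$ the element
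$|w|\wedge v\wedge z$ lies in $X$, and it differs from $|w|\wedge z$ by at
most $\eps u$. Apply \eqref{E:closed} and (a).
\end{proof}

An order-isomorphism between whole spaces obviously extends to the
Dedekind completions. For cones this requires an argument, since lower
bounds which are not positive cannot be seen from the cone.

\begin{lemma}\label{L:extend}
Let $X,Y$ be ordered spaces with Dedekind completions $E,F$. Every
order-isomorphism $\phi:X_+\to Y_+$ extends to an order-isomorphism
$\Phi:E_+\to F_+$. There is an isomorphism $P\mapsto P'$ between the
Boolean algebras of band projections of $E$ and $F$ such that
$\Phi(Pe)=P'\Phi(e)$ for all $e\in E_+$.
\end{lemma}

\begin{proof}
Let $\emptyset\neq S\subset X_+$ and $z\in X_+$. We claim that
$\inf S\leq z$ holds in $E$ if and only if
\begin{equation}\label{E:intrinsic}
q,w\in X_+,\quad w\geq z,\quad q\leq s\vee w\ \ (s\in S)
\qquad\Longrightarrow\qquad q\leq w.
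\end{equation}
Necessity follows from the distributive law
$\inf_{s\in S}(s\vee w)=(\inf S)\vee w$. Suppose that $\inf S\nleq z$, and
choose $y\in X$ with $y\leq\inf S$ and $y\nleq z$. The element $(y-z)^+$
is nonzero and disjoint from $(z-y)^+$, so $y\nleq z+(z-y)^+$. Hence there
is $w\in X$ with $w\geq z+(z-y)^+$ and $y\nleq w$. Put $q=(y+w)/2$. Then
$q\geq z\geq0$ and $q\leq y\vee w\leq s\vee w$ for all $s\in S$, but
$q\nleq w$. This proves the claim.

The relation $q\leq s\vee w$ means that every upper bound of $s,w$ in
$X_+$ dominates $q$. Thus \eqref{E:intrinsic} refers only to the order of
$X_+$, and therefore
\[
\inf S\leq z\Longleftrightarrow\inf\phi(S)\leq\phi(z).
\]
For $e\in E_+$ put $S_e=\{x\in X:x\geq e\}$ and $\Phi(e)=\inf\phi(S_e)$.
The last equivalence says that $\phi(S_e)=\{y\in Y:y\geq\Phi(e)\}$. Hence
the same construction for $\phi^{-1}$ gives the inverse of $\Phi$. Both
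maps are increasing, and $\Phi$ extends $\phi$.

As a lattice isomorphism, $\Phi$ preserves disjointness in both
directions. The bands are exactly the disjoint complements of sets of
positive elements. So $\Phi$ induces a bijection between the positive
parts of bands, which preserves inclusion in both directions. This gives
$P\mapsto P'$. Since $Pe$ is the greatest element of the band $PE$ lying
below $e$, we have $\Phi(Pe)=P'\Phi(e)$.
\end{proof}

The next lemma adapts the smoothing argument of de Leeuw and Katznelson
(Ref.~\cite{dLK}) for functions operating on function spaces. Here the
operating function depends on the point and may be discontinuous.
Monotonicity takes the place of continuity.

\begin{lemma}\label{L:smooth}
Let $\Omega$ be a compact Hausdorff space and $N$ a closed subspace of
$C(\Omega)$ containing the constants. Let $\mathcal A$ be the closed
algebra generated by $N$, and let $Z\subset\Omega$ be the set of common
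zeros of
\[
\mathcal I=\{g\in\mathcal A:g\mathcal A\subset N\}.
\]
\begin{enumerate}
\item[(a)] Every $g\in\mathcal A$ which vanishes on $Z$ belongs to $N$.
\item[(b)] Let $D:N_+\to N$ be a map such that $f(\omega)<g(\omega)$
implies $D(f)(\omega)\leq D(g)(\omega)$ for all $f,g\in N_+$ and
$\omega\in\Omega$. Then for each $\omega\in Z$ the function
$h_\omega(t)=D(t1)(\omega)$ is affine on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $\mathcal A$ consists of all continuous functions on a
compact Hausdorff quotient of $\Omega$, and $\mathcal I$ is a closed ideal
in it. So $\mathcal I$ contains every element of $\mathcal A$ vanishing on
$Z$. Clearly $\mathcal I\subset N$.

(b) The functions $h_\omega$ $(\omega\in\Omega)$ are increasing, and they
are uniformly bounded on bounded intervals. By the hypothesis,
$D(f)(\omega)=h_\omega(f(\omega))$ whenever $f(\omega)>0$ is a point of
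continuity of $h_\omega$.

Let $\rho$ be a smooth real function supported in
$[\alpha,\beta]\subset(0,\infty)$. For $f\in N$ with $\|f\|<\alpha$ put
\[
R(f)(\omega)=\int_\alpha^\beta D(f+t)(\omega)\rho(t)\,dt
=\int_0^\infty h_\omega(t)\rho(t-f(\omega))\,dt.
\]
The two integrals agree because $h_\omega$ has only countably many
discontinuities. We show that $R(f)\in N$. Divide $[\alpha,\beta]$ into
equal parts by points $t_0<\dots<t_n$. By monotonicity in $t$, the element
\[
\sum_{j=1}^nD(f+t_j)\int_{t_{j-1}}^{t_j}\rho(t)\,dt
\]
of $N$ differs from $R(f)$ at each point by at most
\[
\frac{\beta-\alpha}n\,\|\rho\|_\infty\,\|D(f+\beta)-D(f+\alpha)\|.
\]
As $N$ is closed, $R(f)\in N$.

Put $m(\omega)=\int_0^\infty h_\omega(t)\rho''(t)\,dt$. For any $f\in N$,
Taylor's formula for $\rho$ gives
\[
\eps^{-2}\bigl(R(\eps f)+R(-\eps f)-2R(0)\bigr)\longrightarrow mf^2
\qquad(\eps\to0)
\]
uniformly on $\Omega$. So $mf^2\in N$. In particular $m\in N$, and by
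polarization $mfg\in N$ for all $f,g\in N$. By induction, using $1\in N$,
\[
m^jf_1\cdots f_k\in N\qquad(j\geq k\geq1,\ f_1,\dots,f_k\in N).
\]
By the Stone--Weierstrass theorem, $m$ is a uniform limit of linear
combinations of the powers $m^j$ with $j\geq k$. Hence
$mf_1\cdots f_k\in N$ for every $k$, that is, $m\in\mathcal I$.

Thus for $\omega\in Z$ we have $\int h_\omega\rho''=0$ for every test
function $\rho$ on $(0,\infty)$. So $h_\omega$ agrees almost everywhere
with an affine function. Being monotone, it agrees with it everywhere on
$(0,\infty)$.
\end{proof}

We can now prove the first theorem. The difficulty is that $\phi$ need not
map $X_u\cap X_+$ into any space $Y_v$, so results on order unit spaces
cannot be applied to its restrictions. We work instead with the arithmetic
mean of $Y$ pulled back to $X$, which leaves each $X_u\cap X_+$ invariant.

\begin{proof}[Proof of Theorem~\ref{T:cone}]
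Let $\Phi$ be as in Lemma~\ref{L:extend} and define
\[
\mu(f,g)=\Phi^{-1}\Bigl(\frac{\Phi(f)+\Phi(g)}2\Bigr)\qquad(f,g\in E_+).
\]
This operation is symmetric and increasing, and it maps $X_+\times X_+$
into $X_+$. We have $\mu(f,f)=f$, and hence $\mu(f,g)\leq f\vee g$.
Moreover,
\begin{equation}\label{E:distr}
\mu(e,\mu(f,g))=\mu(\mu(e,f),\mu(e,g)),
\end{equation}
and $\mu(Pf,Pg)=P\mu(f,g)$ for every band projection $P$.

Fix $a,b\in X_+$, not both zero, and put $w=\mu(a,b)-(a+b)/2$. Let
$z\in X_+$. By Lemma~\ref{L:lattice}(a) we have to show that
$|w|\wedge z\in X$. Set
\[
u=z+\phi^{-1}(2\phi(a+b)).
\]
Then $a,b,z\leq u$ and
\begin{equation}\label{E:large}
\mu(0,u)\geq a+b.
\end{equation}
Identify $E_u$ with $C(\Omega)$, so that $u=1$, and write $t$ for the
constant function $t1$. Multiplication by the indicator of a clopen set is
the restriction of a band projection of $E$, and the clopen sets form a
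base of $\Omega$. Therefore, for positive functions in $C(\Omega)$,
\begin{equation}\label{E:local}
f\leq f',\ g\leq g'\text{ near }\omega
\quad\Longrightarrow\quad
\mu(f,g)(\omega)\leq\mu(f',g')(\omega).
\end{equation}
So Lemma~\ref{L:smooth} applies to $N=X_u$ and $D=\mu(s,\cdot)$ for every
constant $s\geq0$. Note that $Z$ does not depend on $s$.

Fix $\omega\in Z$. We assert that $w(\omega)=0$. Put
$G(s,t)=\mu(s,t)(\omega)$. On $(0,\infty)^2$ this function is symmetric
and affine in each variable. So it has the form
$\alpha+\beta(s+t)+\gamma st$, and $G(t,t)=t$ forces $G(s,t)=(s+t)/2$.
Comparing with constants by means of \eqref{E:local}, we obtain
\begin{equation}\label{E:mean}
\mu(f,g)(\omega)\leq\frac{f(\omega)+g(\omega)}2,
\quad\text{with equality if }f(\omega),g(\omega)>0.
\end{equation}
This proves the assertion unless exactly one of $a(\omega),b(\omega)$ is
zero. Suppose, say, that $a(\omega)=0<b(\omega)$. The function $G(0,t)$ is
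affine for $t>0$ and lies between $0$ and $t$, so $G(0,t)=ct$. By
\eqref{E:large} we have $c\geq b(\omega)>0$. Hence we may evaluate
\eqref{E:distr} for $(e,f,g)=(1,0,t)$ by \eqref{E:mean}, and we get
\[
\frac{1+ct}2=\frac12\Bigl(c+\frac{1+t}2\Bigr)\qquad(t>0).
\]
Thus $c=1/2$. By \eqref{E:local}, $\mu(a,b)(\omega)\geq G(0,t)=t/2$
whenever $0<t<b(\omega)$. Together with \eqref{E:mean} this gives
$w(\omega)=0$.

The closed algebra $\mathcal A$ is a sublattice of $C(\Omega)$, so it
contains $|w|\wedge z$. This function vanishes on $Z$, and hence it belongs
to $X$ by Lemma~\ref{L:smooth}(a). The first statement is proved.

Now let $Y$ be uniformly complete too. Since $\Phi$ is a lattice
isomorphism which maps $X_+$ onto $Y_+$, it maps the lattice elements of
$X$ onto those of $Y$. Let $\pi:Y\to Y/L(Y)$ be the quotient map. The first
statement, applied to $\phi^{-1}$, shows that $\pi\circ\phi$ preserves
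midpoints. As $\phi(0)=0$, it is additive and hence homogeneous for
positive rationals. Let $a\in X_+$ and put $d(t)=\phi(ta)-t\phi(a)$. If
$0<r<t<s$ with $r,s$ rational, then $d(r),d(s)\in L(Y)$, and the
monotonicity of $\phi$ gives
\[
|d(t)|\leq|d(r)|+|d(s)|+(s-r)\phi(a).
\]
By Lemma~\ref{L:lattice}(c), $d(t)\in L(Y)$. So $\pi\circ\phi$ extends to a
linear map on $X$. This map vanishes on $L(X)$ and induces $T$. The same
construction for $\phi^{-1}$ gives the inverse of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (i), and let $\phi$ be as in (ii). For $a\in U$ the map
$x\mapsto\phi(a+x)-\phi(a)$ is an order-isomorphism from $X_+$ onto $Y_+$.
By Theorem~\ref{T:cone} it preserves midpoints, so it is additive. It is
increasing and $Y$ is Archimedean, so it is positively homogeneous. Hence
it extends to a linear order-isomorphism $T_a:X\to Y$. If $b\geq a$, then
\[
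T_bx=T_a(b-a+x)-T_a(b-a)=T_ax\qquad(x\in X_+)
\]
and $\phi(b)-T_ab=\phi(a)-T_aa$. Any two elements of $U$ have a common
upper bound in $U$. Thus neither $T_a$ nor $\phi(a)-T_aa$ depends on $a$,
and (ii) follows.

Clearly (ii) implies (iii) and (iv). Finally, suppose that $v\neq0$ is a
lattice element. By Lemma~\ref{L:lattice}(b) the formulas
\[
\theta(x)=x+(x^+\wedge v),\qquad
\theta'(x)=x-\bigl((x/2)^+\wedge v\bigr)
\]
define maps of $X$ into itself. Checking on real numbers, we see that they
are increasing and inverse to each other. Since $\theta(0)=0$,
$\theta(v)=2v$ and $\theta(2v)=3v$, both (iii) and (iv) fail.
\end{proof}

For the corollaries we need two more lemmas. The first is a version of the
anti-lattice theorem.

\begin{lemma}\label{L:disjoint}
Let $X=A_s$ for a $C^*$-algebra $A$, or let $X$ be the self-adjoint part
of $L^p(A)$ for a von Neumann algebra $A$. If $x,y\in X_+$ and
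$x\wedge y=0$, then $x^{1/2}Ay^{1/2}=0$.
\end{lemma}

\begin{proof}
Let $a\in A$, $\|a\|\leq1$, and put $c=x^{1/2}ay^{1/2}$. Expanding
$d^*d\geq0$ for $d=r^{1/2}x^{1/2}-r^{-1/2}ay^{1/2}$, we get
$c+c^*\leq rx+y/r$ for all $r>0$. Using this for $r$ and for $1/r$, we
obtain
\[
c+c^*-(x+y)/r\leq rx\wedge ry=0.
\]
Letting $r\to\infty$ gives $c+c^*\leq0$. Replacing $a$ by $-a$ and by
$\pm ia$, we conclude that $c=0$.
\end{proof}

The second lemma concerns linear maps and is known in substance. For its
first part see Ref.~\cite{HO}. Its second part is the Jordan analogue of a
result of Brown (Ref.~\cite{Brown}) on complete order-isomorphisms.

\begin{lemma}\label{L:linear}
Let $A,B$ be $C^*$-algebras and $T:A_s\to B_s$ a linear order-isomorphism.
Then $Ta=kJ(a)k^*$ with a Jordan $*$-isomorphism $J:A^{**}\to B^{**}$ and
an invertible $k\in B^{**}$. If $A$ is $\sigma$-unital, one can arrange
that $J(A)=B$.
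\end{lemma}

\begin{proof}
Extend $T$ complex linearly. Positive maps between $C^*$-algebras are
bounded, so $T^{**}$ exists, and it is an order-isomorphism. Thus
$T^{**}(1)$ is an order unit, and $h=T^{**}(1)^{1/2}$ is invertible. By
Kadison's theorem (Ref.~\cite[Corollary 5]{Kadison52}), a unital linear
order-isomorphism between $C^*$-algebras is a Jordan $*$-isomorphism. This
applies to $J_0=h^{-1}T^{**}(\cdot)h^{-1}$ and proves the first part.

Let $e\in A$ be strictly positive. Put $x=hJ_0(e)^{1/2}$ and
$d=T^{-1}\bigl((T(e^{1/2}))^2\bigr)\in A$. Then
\[
J_0(d)=x^*x\geq\|h^{-1}\|^{-2}J_0(e),
\]
so $d$ is strictly positive too. Both supports of $x$ equal $1$. Hence
$x=wJ_0(d)^{1/2}$ with a unitary $w\in B^{**}$. Put $J=wJ_0(\cdot)w^*$ and
$k=hw^*$. Then $Ta=kJ(a)k^*$, and
\[
J(d^{1/2}ad^{1/2})=xJ_0(a)x^*=T(e^{1/2}ae^{1/2})\qquad(a\in A).
\]
The sets $d^{1/2}Ad^{1/2}$ and $e^{1/2}Ae^{1/2}$ are dense in $A$. Taking
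closures, we get $J(A)=T(A)=B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:form}]
Let $v$ be a lattice element and $\pi$ an irreducible representation with
$\pi(v)\neq0$. For $z\in A_+$, Lemma~\ref{L:disjoint} applies to
$v-v\wedge z$ and $z-v\wedge z$, so $\pi$ annihilates one of them. Thus
$\pi(v)$ is comparable with every element of $\pi(A_+)$. If $\pi(z)\neq0$,
then the closed sets
\[
\{t\geq0:t\pi(z)\leq\pi(v)\},\qquad\{t\geq0:t\pi(z)\geq\pi(v)\}
\]
cover $[0,\infty)$, and the first is nonempty and bounded. So they
intersect, and $\pi(z)$ is a multiple of $\pi(v)$. Therefore $\pi$ is
one-dimensional. This shows that $v\in I(A)$.

Conversely, let $v\in I(A)_+$ and $z\in A_+$. In each irreducible
representation, $\pi(v)$ and $\pi(z)$ are comparable, and the smaller of
them is the image of $\frac12\bigl(v+z-((v-z)^2)^{1/2}\bigr)$. Since the
irreducible representations determine the order, this element is the
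infimum of $v$ and $z$. So $v$ is a lattice element, and
\begin{equation}\label{E:min}
\pi(v\wedge z)=\min\{\pi(v),\pi(z)\}\qquad(\pi\text{ irreducible}).
\end{equation}
The remaining statements follow from Theorem~\ref{T:main} and
Lemma~\ref{L:linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:invariant}]
After a translation and a restriction, we have an order-isomorphism
$\phi:A_+\to B_+$. Put $I=I(A)$ and $I'=I(B)$. By Theorem~\ref{T:cone} and
Corollary~\ref{C:form}, $\phi(I_+)=I'_+$, and $\phi$ induces a linear
bijection $T:(A/I)_s\to(B/I')_s$. It is an order-isomorphism because
positive elements lift.

Let $\Delta,\Delta'$ be the locally compact, possibly empty, spaces of
characters of $A,B$. Let $\Gamma,\Gamma'$ be the closed subsets of those
vanishing on $I,I'$. The Gelfand map $a\mapsto\hat a$ takes $A$ onto
$C_0(\Delta)$. Jordan $*$-isomorphisms of von Neumann algebras are normal,
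and Jordan homomorphisms into $\C$ are multiplicative. So
Lemma~\ref{L:linear}, applied to $T$, yields a bijection
$\sigma:\Gamma'\to\Gamma$, a number $\delta\in(0,1]$ and a function
$c:\Gamma'\to[\delta,1/\delta]$ such that
\begin{equation}\label{E:char}
\eta(\phi(a))=c(\eta)\,\hat a(\sigma(\eta))
\qquad(\eta\in\Gamma',\ a\in A_+).
\end{equation}
We shall extend $\sigma$ and $c$ to $\Delta'$.

We first show that $\phi$ passes to the Gelfand transforms. Let
$a,b\in A_+$ with $\hat a\leq\hat b$, and let $\eta\in\Delta'$. If
$\eta\in\Gamma'$, then $\eta(\phi(a))\leq\eta(\phi(b))$ by \eqref{E:char}.
Otherwise choose $v\in I_+$ with $\eta(\phi(v))\geq\eta(\phi(a))$. By
\eqref{E:min} we have $a\wedge v\leq b$. Hence
$\phi(a)\wedge\phi(v)\leq\phi(b)$, and applying $\eta$ we get the same
inequality. The argument applies to $\phi^{-1}$ as well. Therefore
$\psi(\hat a)=\widehat{\phi(a)}$ defines an order-isomorphism
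$\psi:C_0(\Delta)_+\to C_0(\Delta')_+$.

Apply Lemma~\ref{L:extend} to $\psi$. Since $Pg\leq Pf$ if and only if
$P'\psi g\leq P'\psi f$, the band generated by $(g-f)^+$ corresponds to the
band generated by $(\psi g-\psi f)^+$. Intersecting finitely many such
bands, we obtain
\begin{equation}\label{E:bands}
\bigcap_{i=0}^m\{f_i<g_i\}\neq\emptyset
\Longleftrightarrow
\bigcap_{i=0}^m\{\psi f_i<\psi g_i\}\neq\emptyset.
\end{equation}

Next we construct a homeomorphism, in the spirit of Kaplansky
(Ref.~\cite{Kaplansky}). Call $\chi\in\Delta$ and $\eta\in\Delta'$
\emph{linked} if there are no $f,g\in C_0(\Delta)_+$ with
$f(\chi)<g(\chi)$ and $\psi f(\eta)>\psi g(\eta)$. This notion is symmetric
with respect to $\psi$ and $\psi^{-1}$, and the linked pairs form a closed
subset of $\Delta\times\Delta'$.

Suppose that $\eta$ is linked to two different points $\chi_1,\chi_2$. If
$f,f'$ are both nonzero at $\chi_2$, choose $g$ with $g(\chi_2)=0$ and
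$g(\chi_1)>f(\chi_1),f'(\chi_1)$. Then
$\psi f(\eta)=\psi g(\eta)=\psi f'(\eta)$. Every function lies below one
which is nonzero at $\chi_2$, so $f\mapsto\psi f(\eta)$ is bounded. This
contradicts surjectivity. Thus each point is linked to at most one point.

Given $\chi_0\in\Delta$, choose $e\in C_0(\Delta)_+$ with $e(\chi_0)>0$ and
define $f_0$ by
\[
\psi f_0=\sum_{n=1}^\infty\min\{\psi(ne),2^{-n}\}.
\]
Fix $n$ with $ne(\chi_0)>f_0(\chi_0)$ and put $g_0=ne$. Then
$W=\{f_0<g_0\}$ is a neighbourhood of $\chi_0$, and $\psi g_0\leq\psi f_0$
off the compact set $K=\{\psi g_0\geq2^{-n}\}$. Suppose that some
$\chi\in W$ is linked to no point of $K$. By compactness there are pairs
$f_i,g_i$ $(1\leq i\leq m)$ with $f_i(\chi)<g_i(\chi)$ such that the sets
$\{\psi f_i>\psi g_i\}$ cover $K$. This contradicts \eqref{E:bands}.

By symmetry, linking is a bijection $\tau:\Delta'\to\Delta$. Both $\tau$
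and $\tau^{-1}$ have closed graphs and locally take their values in compact
sets, so $\tau$ is a homeomorphism. It extends $\sigma$ by \eqref{E:char}.

If $f=g$ on a neighbourhood of $\chi=\tau(\eta)$, then
$\psi f(\eta)=\psi g(\eta)$. To see this, take $h\geq0$ supported in that
neighbourhood with $h(\chi)>f(\chi)$. Then
$\psi f\wedge\psi h=\psi g\wedge\psi h$, while
$\psi h(\eta)\geq\psi f(\eta),\psi g(\eta)$. So we may define
$p(\eta)=\psi f(\eta)$, where $f$ is any function equal to $1$ near
$\tau(\eta)$. The same $f$ serves for all points near $\eta$, so $p$ is
continuous. By \eqref{E:char} it extends $c$. Truncating, we may assume
that $\delta\leq p\leq1/\delta$.

Every irreducible representation of $A$ is a character or annihilates $I$,
and the Gelfand map takes $I$ onto the ideal of functions vanishing on
$\Gamma$. Hence $a\mapsto(a+I,\hat a)$ identifies the ordered space $A_s$
with
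\[
\{(x,f)\in(A/I)_s\oplus C_0(\Delta)_s:\chi(x)=f(\chi)\text{ for all }
\chi\in\Gamma\},
\]
and similarly for $B$. In these terms
$(x,f)\mapsto(Tx,\,p\cdot(f\circ\tau))$ is a linear order-isomorphism from
$A_s$ onto $B_s$. The $\sigma$-unital statement now follows from
Lemma~\ref{L:linear}.

It remains to give a counterexample. We use a counting argument modelled
on the work of Choi and Christensen (Ref.~\cite{CC}), who showed that
completely order-isomorphic $C^*$-algebras need not be $*$-isomorphic. Let
$q_\alpha$ $(\alpha\in\R)$ be the diagonal projections on $\ell^2$ given by
a family of infinite subsets of $\N$ with pairwise finite intersections.
Let $e_1,e_2$ be the diagonal matrix units of $M_2(\C)$, and let $h$ be the
positive square root of
$\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$. Then
$f_i=he_ih$ $(i=1,2)$ are noncommuting projections. Put
$H=\ell^2\otimes\C^2$, and let $K(H)$ denote the compact operators. For
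each function $j:\R\to\{1,2\}$ define
\begin{align*}
A_j&=\overline{\operatorname{span}}
\bigl(K(H)\cup\{q_\alpha\otimes e_{j(\alpha)}:\alpha\in\R\}\bigr),\\
B_j&=\overline{\operatorname{span}}
\bigl(K(H)\cup\{q_\alpha\otimes f_{j(\alpha)}:\alpha\in\R\}\bigr).
\end{align*}
These are $C^*$-algebras, and $a\mapsto(1\otimes h)a(1\otimes h)$ is a
linear order-isomorphism from $A_j$ onto $B_j$.

Suppose that for every $j$ there is a Jordan $*$-isomorphism $B_j\to A_j$.
It preserves the minimal projections, which are the rank-one projections
$P$, and the relations $PbP=\lambda P$. So by Wigner's theorem it is given
on self-adjoint elements by $b\mapsto W_jbW_j^*$, with $W_j$ unitary or
antiunitary. There are only continuum many such operators, and there are
more functions $j$. Hence $W_j=W_{j'}=W$ for some $j\neq j'$. Take $\alpha$
with $j(\alpha)\neq j'(\alpha)$. Both operators
$W(q_\alpha\otimes f_i)W^*$ $(i=1,2)$ are compact perturbations of diagonal
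operators, so their commutator is compact. But
$q_\alpha\otimes(f_1f_2-f_2f_1)$ is not compact. Therefore some $A_j$ is
not Jordan $*$-isomorphic to $B_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Lp}]
Positive elements supported in an abelian summand are lattice elements.
Suppose that $M$ has no such summand. By the type decomposition there is
then a projection $q\in M$ such that both $q$ and $1-q$ have central
support $1$.

Let $v$ be a lattice element, and let $z=qzq$ be positive in $L^p(M)$. By
Lemma~\ref{L:disjoint}, the elements $v-v\wedge nz$ and $nz-v\wedge nz$
have orthogonal central supports. So there are central projections $c_n$
with
\[
c_nv\leq nz,\qquad n(1-c_n)z\leq v\qquad(n\in\N).
\]
Put $c=\sup_nc_n$. The first inequality gives $v^{1/2}(1-q)c=0$, and the
second gives $(1-c)z=0$. Thus $v^{1/2}(1-q)$ annihilates the central
support of $z$. The supports of such elements $z$ are all the
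$\sigma$-finite subprojections of $q$, so their central supports have
supremum $1$. Hence $v^{1/2}(1-q)=0$. In the same way $v^{1/2}q=0$, and so
$v=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:comp}]
We use the forcing argument familiar from comparability graphs. Since
$L(\R)=\R$, we may assume that $\dim X\geq2$. For $a\leq b$, $a\neq b$, put
$s(a,b)=1$ if $\phi(a)\leq\phi(b)$, and $s(a,b)=-1$ otherwise.

Let $b,c\geq a$ be different from $a$. If $b,c$ are incomparable, then
$s(a,b)=s(a,c)$, since otherwise $\phi(a)$ would lie between $\phi(b)$ and
$\phi(c)$. Now let $b\leq c$. Take a plane spanned by $b-a$ and another
positive element. As $X$ is Archimedean, this plane meets $X_+$ in a closed
cone with two boundary rays. Choose $p\neq0$ on a boundary ray which does
not contain $b-a$. Then $b-a\nleq tp$ for all $t>0$, and $tp\nleq c-a$ for
large $t$. For such $t$ the element $a+tp$ is incomparable with both $b$
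and $c$, so $s(a,b)=s(a,a+tp)=s(a,c)$.

Thus $s(a,b)$ depends only on $a$. Dually, it depends only on $b$. Any two
elements have a common upper bound different from both, so $s$ is
constant. Hence $\phi$ or $-\phi$ is an order-isomorphism, and
Theorem~\ref{T:main} applies.
\end{proof}

\end{document}
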